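\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\renewcommand{\d}{\delta}
\newcommand{\e}{\varepsilon}
\renewcommand{\i}{\sqrt{-1}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar{\partial}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bm}{\mathbf{m}}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
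\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{exam}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rk}[prop]{Remark}

\title[A Kobayashi--Hitchin correspondence for the $J$-equation]{A Kobayashi--Hitchin correspondence for weak solutions of the $J$-equation in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C55; Secondary 32W20, 53C07}
\keywords{$J$-equation, holomorphic vector bundle, deformed Hermitian--Yang--Mills equation, singular Hermitian metric}

\begin{document}

\begin{abstract}
We solve the $J$-equation, in the sense of pluripotential theory, on holomorphic vector bundles of arbitrary rank over compact K\"ahler surfaces. The hypotheses are explicit and involve the K\"ahler form only through its class. On a projective surface we obtain a threshold, depending only on cohomological data, beyond which every stable bundle carries a weak solution and every bundle carrying one is semistable. The same holds for the deformed Hermitian--Yang--Mills equation and for the vector bundle Monge--Amp\`ere equation. The proof rests on a matrix version of the mixed discriminant inequality.
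\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $(X,\omega)$ be a compact K\"ahler surface and $E$ a holomorphic vector bundle of rank $r$ on $X$. The curvature $F_h$ of a Hermitian metric $h$ is normalized so that $\Tr F_h$ represents $c_1(E)$. When $\ch_2(E)$ and $[\omega]\cdot\ch_1(E)$ are positive, Takahashi \cite{Tak21} introduced the {\it $J$-equation}
\begin{equation}\label{J}
cF_h^2-\omega\wedge F_h=0,\qquad c=\frac{[\omega]\cdot\ch_1(E)}{2\ch_2(E)}.
\end{equation}
It is the small volume limit of the {\it deformed Hermitian--Yang--Mills (dHYM) equation}
\begin{equation}\label{dHYM}
\Im\big(e^{-\i\vartheta}(\omega\Id_E+\i F_h)^2\big)=0,
\end{equation}
which was proposed in higher rank by Collins--Yau \cite{CY18}. The central question about these equations is whether their solvability is governed by stability \cite{CY18,DMS20,KS24}, as it is for the Hermitian--Einstein equation \cite{Don85,UY86}.

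For $r=1$ both equations reduce to Yau's theorem \cite{Yau78}. For $r\geq2$ they are fully nonlinear systems, and the solutions in the literature are of two kinds. Those of the first kind have enough symmetry to reduce the problem to a curve or to a point. Those of the second kind are obtained by perturbation, usually from a Hermitian--Einstein metric. They exist once a parameter exceeds a threshold which depends on the bundle and on the form $\omega$. Hence they do not give a correspondence at any fixed value of the parameter.

In this paper we prove an existence theorem in every rank which needs neither symmetry nor an approximate solution. Completing the square turns \eqref{J} and \eqref{dHYM} into the twisted form of Pingali's vector bundle Monge--Amp\`ere equation \cite{Pin20}
\begin{equation}\label{MA}
\Theta_h\wedge\Theta_h=\Omega\Id_E,\qquad \Theta_h:=F_h-\b\Id_E.
\end{equation}
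Here $\b$ is a smooth closed real $(1,1)$-form and $\Omega$ is a smooth volume form. For \eqref{J} one has $\b=\omega/2c$ and $\Omega=\b^2$, and the $J$-Griffiths positivity of \cite{Tak21} is the Griffiths positivity of $\Theta_h$. Set
\[
a:=\frac{c_1(E)}{r}-[\b],\qquad \Delta(E):=c_1(E)^2-2r\ch_2(E),\qquad v:=\bigg(\int_X\Omega\bigg)^{1/2}.
\]
We always assume the condition obtained by integrating the trace of \eqref{MA}, namely
\begin{equation}\label{compat}
v^2=a^2-\frac{\Delta(E)}{r^2}.
\end{equation}

\subsection{Main results}
A {\it weak solution} is a singular Hermitian metric for which $\Theta_h$ is Griffiths semipositive and \eqref{MA} holds in two senses: almost everywhere, and as an identity of Bedford--Taylor measures outside a pluripolar set (Definition \ref{weak}). For a K\"ahler class $x$ and a coherent sheaf $\cS$ of positive rank, we define the twisted slope
\[
\mu_x(\cS):=\frac{x}{\sqrt{x^2}}\cdot\bigg(\frac{c_1(\cS)}{\rank\cS}-[\b]\bigg).
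\]

\begin{thm}\label{main}
Let $E$ be a holomorphic vector bundle of any rank $r$ over a compact K\"ahler surface.
\begin{enumerate}
\item If \eqref{MA} has a weak solution, then $\mu_x(\cQ)\geq v$ for every K\"ahler class $x$ and every non-zero torsion-free quotient $\cQ$ of $E$.
\item Assume the following two conditions.
\begin{enumerate}
\item For some K\"ahler class $x$, all coherent subsheaves $\cS\subset E$ with $0<\rank\cS<r$ satisfy $\mu_x(\cS)<v$.
\item There are a smooth metric $h_0$ and $\theta\in(0,1]$ such that $\a_0:=\frac1r\Tr\Theta_{h_0}$ is K\"ahler, $\Theta_{h_0}-\theta\a_0\Id_E$ is Griffiths semipositive, and $0\leq16\Delta(E)<\theta^2a^2$.
\end{enumerate}
Then \eqref{MA} has a weak solution $h$. The current $\Tr\Theta_h$ has full Monge--Amp\`ere mass, $h^{-1}$ is bounded, and $h\in L^p$ for all $p<\infty$.
\end{enumerate}
\end{thm}

The conditions (a) and (b) do not depend on the choice of $\Omega$, nor on the choice of $\b$ in its class. When $a$ is a large multiple of $x$, the number $v$ is close to $\mu_x(E)$, and the two halves of Theorem \ref{main} combine as follows.

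\begin{thm}\label{KH}
Let $A$ be an ample line bundle on a smooth projective surface $X$. Fix $r,c_1,c_2$ and a bounded subset $\mathfrak B\subset H^{1,1}(X,\R)$. There is a number $t_0$ with the following property. If $E$ is any vector bundle with these invariants, $a\in tc_1(A)+\mathfrak B$ for some $t\geq t_0$, and $\Omega$ is any volume form satisfying \eqref{compat}, then
\[
E\text{ is Mumford stable}\ \Longrightarrow\ \eqref{MA}\text{ has a weak solution}\ \Longrightarrow\ E\text{ is Mumford semistable},
\]
where stability is taken with respect to $A$. In particular, the three conditions are equivalent if $r$ and $c_1\cdot A$ are coprime.
\end{thm}

For the $J$-equation we use the setting of \cite[Theorem 1.4]{Tak21}.

\begin{cor}\label{corJ}
Let $L$ be an ample line bundle and $[\omega]$ a rational K\"ahler class such that $x:=2([\omega]\cdot c_1(L))c_1(L)-c_1(L)^2[\omega]$ is ample. Fix $r,c_1,c_2$. There is an integer $k_0$ such that the following holds for every $k\geq k_0$, every bundle $E$ with these invariants and every K\"ahler form in $[\omega]$. If $E$ is Mumford stable with respect to $x$, then the $J$-equation on $E\otimes L^k$ has a weak solution. If it has a weak solution, then $E$ is Mumford semistable with respect to $x$.
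\end{cor}

An explicit $k_0$ on $\C\P^2$ is given in Example \ref{plane}, and the dHYM equation is treated in Corollary \ref{cordHYM}. Since $k_0$ is independent of $E$ and of the form $\omega$, the quadratic term of the equation is not a small perturbation in these statements.

We stress what is not proved. We do not show that the weak solution is smooth, bounded or unique. Its positivity is that of Griffiths, which is weaker than the $J$-positivity of \cite{Tak21}. Strictly semistable bundles are not decided.

The proof starts from a pointwise observation. Split $\Theta_h$ into its trace part $M$ and its primitive part $(F_1,F_2,F_3)$ with respect to a K\"ahler form $\g$ with $\g^2=\Omega$. The positive solutions of \eqref{MA} are then the solutions of
\begin{equation}\label{sqrt}
M=N,\qquad N:=\big(\Id+F_1^2+F_2^2+F_3^2\big)^{1/2}.
\end{equation}
Although the $F_i$ do not commute, any two positive solutions satisfy a reverse Cauchy--Schwarz inequality (Proposition \ref{mixed}). This provides a convex class of subsolutions, on which $\Tr\Theta^2\geq r\Omega$ with equality only for solutions. We smooth the right hand side of \eqref{sqrt}, solve the resulting equation using stability, and prove that the limit is a subsolution. A bound for the total mass of $\Tr\Theta^2$ then forces equality.

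\subsection{Relation to earlier work}
Symmetric solutions were constructed on vortex bundles in \cite{Pin20,Tak21,CZ26}, and in homogeneous settings in \cite{Tak21,COS26,LS26}. Among these, Collins--Zhang \cite{CZ26} prove a non-perturbative correspondence for a class of $\mathrm{SU}(2)$-equivariant bundles on the product of a curve with $\C\P^1$. The perturbative theory goes back to Leung \cite{Leu97} and was developed in \cite{DMS20,Tak21,DNST25}. It yields smooth solutions and covers some semistable bundles, so it is not contained in our results. Necessary conditions in rank two are given in \cite{Pin20,Tak21,KS24}, and ellipticity is studied in \cite{CG26}. In rank two the traceless part of \eqref{MA} is a Hermitian--Einstein equation with respect to $\Tr\Theta_h$, but there is no such reduction for $r\geq3$. We know of no earlier existence theorem for general bundles of rank at least three outside the perturbative regime.

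Several of our tools are borrowed. The operator inequality behind Proposition \ref{mixed} is a form of the concavity theorems of Lieb \cite{Lie73} and Ando \cite{And79}. Lemma \ref{nondeg} is the argument of Uhlenbeck--Yau \cite{UY86}. Singular metrics and their Chern forms were studied in \cite{Rau15,LRRS18}. Recognizing a subsolution as a solution by its total mass is a familiar device for the scalar Monge--Amp\`ere equation (see \cite{BEGZ10}). The main new steps are Propositions \ref{approx}, \ref{closure} and \ref{mass}.

\subsection{Organization of the paper}
Section \ref{prelim} defines weak solutions, and Section \ref{positivity} contains the linear algebra. In Section \ref{stability} we prove Theorem \ref{main} (1) and solve the regularized equation. We pass to the limit in Section \ref{limit} and complete the proof of Theorem \ref{main} in Section \ref{massSec}. Theorem \ref{KH} and Corollary \ref{corJ} are deduced in Section \ref{examples}, and Section \ref{dHYMsec} concerns the dHYM equation.

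\section{Preliminaries}\label{prelim}
\subsection{The dual metric}
We write $dd^c=\frac{\i}{2\pi}\p\bp$ and $du\wedge d^cu=\frac{\i}{2\pi}\p u\wedge\bp u$, and abbreviate plurisubharmonic to psh. It is convenient to work with the dual metric $H$ on $V:=E^\ast$. On a coordinate ball $B$, choose a holomorphic frame of $V$ and a potential $\b_0$ of $\b$. The {\it local matrix} of $H$, also denoted by $H$, is $e^{-\b_0}$ times its Gram matrix. Put
\[
W:=\frac{\i}{2\pi}\sum_{j,k}(\p_kH)^\ast H^{-1}\p_jH\,dz^j\wedge d\bar z^k,\qquad Q:=dd^cH-W,\qquad \Theta:=H^{-1}Q.
\]
Then $\Theta=\Theta(H)$ is the transpose of $\Theta_h$, so \eqref{MA} reads $\Theta^2=\Omega\Id$. In an $H$-orthonormal frame, $\Theta$ is the Hermitian matrix valued form $H^{-1/2}QH^{-1/2}$. We have
\begin{equation}\label{basic}
dd^c\log\det H=\Tr\Theta,\qquad dd^c(s^\ast Hs)\geq s^\ast Qs
\end{equation}
for every holomorphic vector $s$. At a given point, equality is attained by some $s$ with any prescribed value. Hence $\Theta$ is Griffiths semipositive, written $\Theta\geq0$, if and only if all the functions $s^\ast Hs$ are psh.

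\subsection{Singular metrics}
A {\it semipositive singular metric} is given locally by a function $H$ with values in positive semidefinite matrices, such that $\det H>0$ almost everywhere and $s^\ast Hs$ is psh for every holomorphic $s$. Its entries are linear combinations of locally bounded psh functions. A superscript $\rho$ will denote convolution with a radial mollifier of radius $\rho$. The matrices $H^\rho$ are smooth and positive definite, satisfy $\Theta(H^\rho)\geq0$, and decrease to $H$ at every point. In particular $\log\det H$ is psh, and the complement of
\[
X^\ast:=\{\det H>0\}
\]
is pluripolar.

Let $u=(u^1,\ldots,u^l)$ be bounded psh functions on $B$. By an {\it expression} in $u$ we mean a finite sum of terms $\Phi(z,u)T$, where $\Phi$ is continuous and $T$ is a wedge product of bidegree $(1,1)$ or $(2,2)$ of the factors $dd^cu^i$, $\p u^i$, $\bp u^i$, $dz^j$, $d\bar z^j$.

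\begin{lem}\label{calculus}
Every expression defines a current with measure coefficients, which charges no pluripolar set and is the usual form when $u$ is smooth. It is weakly continuous along uniformly bounded sequences of psh functions that converge in capacity. This applies to decreasing sequences, and to translates $u(\cdot-y_k)$ with $y_k\to0$.
\end{lem}
\begin{proof}
For terms without first derivatives this is the convergence theorem of Bedford--Taylor and Xing (see \cite{BT87} and \cite[Chapter 4]{GZ17}). Translates converge in capacity because psh functions are quasi-continuous.

For the general case we may assume $u^i\geq0$, so that $2du^i\wedge d^cu^i\leq dd^c(u^i)^2$. Let $u_k\to u$ be a sequence as in the statement, first assumed smooth, and put $g=u_k^i-(u^i)^\rho$. For a cutoff function $\zeta$ and a bounded psh function $w$, integration by parts gives
\[
\int\zeta\,dg\wedge d^cg\wedge dd^cw\leq C\int_{\operatorname{supp}\zeta}|g|\,dd^c\big(u_k^i+(u^i)^\rho+|z|^2\big)\wedge dd^cw.
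\]
The measure on the right is dominated by the capacity. So the right hand side is small for small $\rho$ and large $k$, uniformly when $w$ is uniformly bounded. By the Cauchy--Schwarz inequality, each factor $\p u_k^i$ or $\bp u_k^i$ can therefore be replaced by the corresponding derivative of the fixed smooth function $(u^i)^\rho$, with an error of small total variation. Thus the limit exists and is independent of the sequence. This defines the current, and a diagonal argument treats non-smooth sequences.
\end{proof}

After multiplication by a continuous function of $\det H$ vanishing near $0$, the forms $W$, $Q$, $\Theta$ and $\Theta^2$ become expressions. They are therefore defined as measures on $X^\ast$, independently of the local choices. By Lemma \ref{calculus} and the locality of the Bedford--Taylor product \cite{BT87}, the form $\Tr\Theta$ is the restriction of $dd^c\log\det H$ to $X^\ast$, and $(\Tr\Theta)^2$ is the non-pluripolar square of this current \cite{BEGZ10}. Let $\Theta_\ac$ be the absolutely continuous part of $\Theta$. By the Lebesgue differentiation theorem, $\Theta(H^\rho)\to\Theta_\ac$ almost everywhere.

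\begin{dfn}\label{weak}
A {\it weak solution} of \eqref{MA} is a metric $h$ whose dual is a semipositive singular metric such that $\Theta^2=\Omega\Id$ as measures on $X^\ast$, and $\Theta_\ac^2=\Omega\Id$ almost everywhere.
\end{dfn}

\section{A positivity concept for curvature forms}\label{positivity}
In this section $\Theta$ is a $(1,1)$-form at a point of $X$ with values in Hermitian $r\times r$ matrices, and $|\cdot|$ is the Hilbert--Schmidt norm. Given a positive $(1,1)$-form $\g$, choose real $(1,1)$-forms $\g_1,\g_2,\g_3$ with $\g\wedge\g_i=0$ and $\g_i\wedge\g_j=-\d_{ij}\g^2$. Write
\[
\Theta=M\g+\sum_iF_i\g_i,\qquad N:=\Big(\frac{\Omega}{\g^2}\Id+\sum_iF_i^2\Big)^{1/2},\qquad \Theta^\natural:=N\g+\sum_iF_i\g_i.
\]
The matrix $N$ does not depend on the choice of the $\g_i$, and
\begin{equation}\label{square}
\Theta^2-\Omega\Id=(M^2-N^2)\g^2.
\end{equation}
We have $\Theta\geq0$ if and only if $M\geq\sum y_iF_i$ for all unit vectors $y\in\R^3$. Since $N^2\geq(\sum y_iF_i)^2$ and the square root is operator monotone, we always have $\Theta^\natural\geq0$. Call $\Theta$ a {\it positive solution for $\Omega$} if $\Theta\geq0$ and $\Theta^2=\Omega\Id$. By \eqref{square}, this is equivalent to $M=N$, for any choice of $\g$.

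\begin{prop}\label{mixed}
Let $\Theta$ and $\Xi$ be positive solutions for $\Omega$ and $\Omega'$ respectively. Then every complex $r\times r$ matrix $Y$ satisfies
\begin{equation}\label{mixedineq}
\Tr(\Theta\wedge Y\Xi Y^\ast)\geq\sqrt{\Omega\Omega'}\,|Y|^2.
\end{equation}
\end{prop}
\begin{proof}
Let $M',F_i'$ be the components of $\Xi$. Put $F_0=(\Omega/\g^2)^{1/2}\Id$ and $F_0'=(\Omega'/\g^2)^{1/2}\Id$. On the Hilbert space of matrices, let $L_i,L$ be left multiplication by $F_i,M$, and let $R_i,R$ be right multiplication by $F_i',M'$. These operators are self-adjoint, and each left multiplication commutes with each right multiplication. Moreover $L,R>0$, $L^2=\sum_{i=0}^3L_i^2$ and $R^2=\sum_{i=0}^3R_i^2$. With $Z=\sum_{i=0}^3L_iR_i$, the claim is $Z\leq LR$. Now
\[
\begin{pmatrix}L^2&Z\\Z&R^2\end{pmatrix}=\sum_{i=0}^3\begin{pmatrix}L_i\\R_i\end{pmatrix}\begin{pmatrix}L_i&R_i\end{pmatrix}\geq0.
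\]
Hence $ZR^{-2}Z\leq L^2$, that is, $(R^{-1}ZR^{-1})^2\leq(LR^{-1})^2$. Taking square roots gives $R^{-1}ZR^{-1}\leq LR^{-1}$.
\end{proof}

\begin{dfn}
We say that $\Theta$ is {\it $\Omega$-positive} if \eqref{mixedineq} holds for all $\Omega'$, all positive solutions $\Xi$ for $\Omega'$, and all $Y$.
\end{dfn}

This condition is linear in $\Theta$ for each test, and positive solutions satisfy it. It is preserved by adding $G\xi$, where $G\geq0$ is a matrix and $\xi\geq0$ is a scalar form, because $Y\Xi Y^\ast\geq0$.

\begin{lem}\label{selfpair}
Let $\Theta$ be $\Omega$-positive and put $\a=\frac1r\Tr\Theta$. Then $\Theta\geq0$ and $\a^2\geq\Omega$. For every $\g$ and every $\e>0$ we have
\begin{gather}
|M-N|^2\g^2\leq\Tr\Theta^2-r\Omega,\label{defect}\\
|\Theta^2-\Omega\Id|\leq r\e^{-1}(\Tr\Theta^2-r\Omega)+r\e\a^2.\label{defect2}
\end{gather}
\end{lem}
\begin{proof}
Take for $\Xi$ an arbitrary positive scalar form $\xi$. Matrices $Y$ of rank one give $\Theta\geq0$. The choice $Y=\Id$ gives $\a\wedge\xi\geq\sqrt{\Omega\xi^2}$, so $\a>0$ and $\a^2\geq\Omega$.

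Next take $\Xi=\Theta^\natural$ and $Y=\Id$. This gives $\Tr(MN)\geq\Tr N^2$. Therefore $|M-N|^2\leq|M|^2-|N|^2$, which is \eqref{defect} by \eqref{square}. Finally choose $\g=\a$. Then $|N|\leq|M|\leq\Tr M=r$, so
\[
|M^2-N^2|\leq2r|M-N|\leq r\e^{-1}|M-N|^2+r\e,
\]
and \eqref{defect2} follows.
\end{proof}

\section{Stability and the regularized equation}\label{stability}
Slopes do not change when $x$ is rescaled, so we normalize $x^2=v^2$. By \cite{Yau78} there is a K\"ahler form $\g\in x$ with $\g^2=\Omega$. From now on $M$ and $N$ refer to this $\g$. In particular $N\geq\Id$.

\subsection{The necessary condition}
\begin{proof}[Proof of Theorem \ref{main} (1)]
Let $q=\rank\cQ$. A local generator of $\det\cQ^\ast$ gives a holomorphic section $\sigma$ of $\Lambda^qV$ with isolated zeros. The psh functions $G_\rho=\log|\sigma|^2_{H^\rho}$ decrease to $G=\log|\sigma|^2_H$. The currents $dd^cG$ glue to a positive current in the class $c_1(\cQ)-q[\b]$.

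By the Gauss--Codazzi equation, $dd^cG_\rho$ dominates the trace of $\Theta(H^\rho)$ over $\cQ^\ast$ where $\sigma\neq0$. Almost everywhere, $\Theta(H^\rho)$ converges to a positive solution, for which $M=N\geq\Id$. Fatou's lemma gives $\g\wedge dd^cG\geq q\g^2$. Integrating over $X$, we obtain $\mu_x(\cQ)\geq v$.
\end{proof}

\subsection{The regularized equation}
In the rest of this section and in Sections \ref{limit} and \ref{massSec}, we assume (a) and (b) of Theorem \ref{main}. Put $\mu=a\cdot x/x^2$. The Hodge index theorem and $a^2\geq v^2$ give $\mu\geq1$. Condition (a) reads
\begin{equation}\label{gap}
x\cdot(c_1(\cS)-s[\b])<s\,x^2,\qquad 0<s=\rank\cS<r.
\end{equation}
In particular $E$ is stable. By \cite{UY86}, $V$ has a metric $H_1$ with $M=\mu\Id$, unique up to scale.

We write any other metric as $H=H_1(f\cdot,\cdot)$. Let $M(f)$ and $N(f)$ be the matrices attached to the $H_1$-self-adjoint form $f^{1/2}\Theta(H)f^{-1/2}$. Then
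\begin{equation}\label{meancurv}
f^{1/2}M(f)f^{1/2}=\mu f+\Box f-q(f).
\end{equation}
Here $q(f)\geq0$ is quadratic in $\nabla f$, and $\Box$ is the positive multiple of $-\nabla^\ast\nabla$ on $\End(V)$ that acts on functions by $\g\wedge dd^c(\cdot)/\g^2$. We use the inner product $\langle G,G'\rangle=(rv^2)^{-1}\int_X\Tr(GG')\,\Omega$, with norm $\|\cdot\|$. The Chern--Weil formula, \eqref{compat} and \eqref{square} give
\begin{equation}\label{CW}
\langle M(f),\Id\rangle=\mu,\qquad \|M(f)\|=\|N(f)\|.
\end{equation}

\begin{lem}\label{nondeg}
There is a constant $C$ such that $\int_X\log\det f\,\Omega\geq-C$ for every smooth $f$ with $M(f)\geq\Id$ and $\sup\Tr f=1$.
\end{lem}
\begin{proof}
Suppose that the integral tends to $-\infty$ along a sequence $f_j$. By \eqref{meancurv} we have $\Box\Tr f_j\geq(1-\mu)\Tr f_j$, so $\int\Tr f_j\,\Omega$ is bounded away from zero. Also $\Box\log\det f_j\geq r(1-\mu)$, so $\log\det f_j$ minus its mean is bounded in $L^1$. Hence $\det f_j\to0$ in measure.

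For $0<\sigma\leq1$, the inequality of \cite[Lemma 4.1]{UY86} integrates to
\[
\int_X|f_j^{-\sigma/2}\p_{H_1}f_j^\sigma|^2\,\Omega\leq\int_X\Tr\big(f_j^\sigma(\mu\Id-M(f_j))\big)\,\Omega\leq(\mu-1)\int_X\Tr f_j^\sigma\,\Omega.
\]
As in \cite{UY86} (see also \cite[Section 3.4]{LT95}), a subsequence converges weakly in $W^{1,2}$ to some $f_\infty\neq0$ with $\det f_\infty=0$. As $\sigma\to0$, the powers $f_\infty^\sigma$ converge to a projection $\Pi$ such that $\Id-\Pi$ is a weakly holomorphic subbundle. By the regularity theorem of \cite{UY86}, it defines a saturated subsheaf $\cK\subset V$ of rank $r-s$, with $0<s<r$. The inequality above gives $\int|\p_{H_1}\Pi|^2\,\Omega\leq(\mu-1)s\,x^2$. For $\cS=(V/\cK)^\ast\subset E$, the Chern--Weil formula yields
\[
x\cdot(c_1(\cS)-s[\b])=s\mu\,x^2-\int_X|\p_{H_1}\Pi|^2\,\Omega\geq s\,x^2.
\]
This contradicts \eqref{gap}.
\end{proof}

Let $S_\d=e^{\d\Box}$ be the heat operator on self-adjoint endomorphisms of $(V,H_1)$. It is self-adjoint, has spectrum in $[0,1]$ and fixes $\Id$. By the maximum principle it preserves pointwise semipositivity.

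\begin{prop}\label{approx}
For every $\d>0$ there are a smooth $f$ with $\sup\Tr f=1$ and a constant $\tau\in[0,\mu-1]$ such that $M=M(f)$ and $N=N(f)$ satisfy
\[
M=S_\d N+\tau\Id\geq\Id,\qquad\langle N,\Id\rangle\leq\mu,\qquad\|N-S_\d N\|^2\leq2\mu\tau.
\]
\end{prop}
\begin{proof}
Write $N=\bar N\Id+N^\circ$ with $\bar N=\langle N,\Id\rangle\geq1$. For $\lambda\in[0,1]$ consider the equation
\begin{equation}\label{path}
M(f)=\mu\Id+\lambda S_\d N^\circ(f)+\langle\log f,\Id\rangle\Id
\end{equation}
for positive $f\in C^{2,1/2}$. Its solutions are smooth by \eqref{meancurv}. Pairing with $\Id$ shows that $\langle\log f,\Id\rangle=0$. Then \eqref{CW} gives
\begin{equation}\label{variance}
\mu^2-\bar N^2=\|N^\circ\|^2-\lambda^2\|S_\d N^\circ\|^2\geq0.
\end{equation}
Thus $\bar N\leq\mu$, and
\[
M=\lambda S_\d N+(\mu-\lambda\bar N)\Id\geq\big(\lambda+(1-\lambda)\mu\big)\Id\geq\Id.
\]

We now estimate the solutions for fixed $\d$, uniformly in $\lambda$. Since $N\geq0$ and $\bar N\leq\mu$, the endomorphism $N$ is bounded in $L^1$. So $M$ is bounded in every $C^l$. Lemma \ref{nondeg}, applied to $f/\sup\Tr f$, bounds $f$ from above. The function $\log\det f$ has mean zero and bounded Laplacian, so $f^{-1}$ is bounded too. Bounds for $f$, $f^{-1}$ and the mean curvature imply a $C^{1,1/2}$ bound \cite[Proposition 1]{BS94}. Schauder estimates for \eqref{meancurv} then bound $f$ in $C^{2,1/2}$.

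Multiply \eqref{path} on both sides by $f^{1/2}$, use \eqref{meancurv}, and apply $(\Box-1)^{-1}$. The equation takes the form $f=K_\lambda(f)$. The second derivatives of $f$ enter $K_\lambda$ only through $S_\d$. So $K_\lambda$ is a compact homotopy on bounded sets of uniformly positive $f\in C^{2,1/2}$. For $\lambda=0$ the only solution is $f=\Id$. The linearization there is $G\mapsto\Box G-\langle G,\Id\rangle\Id$, which is invertible because $V$ is simple. The Leray--Schauder degree is therefore $\pm1$, and there is a solution for $\lambda=1$.

Rescale this solution and put $\tau=\mu-\bar N$. Since $(1-S_\d)^2\leq1-S_\d^2$, the last estimate follows from \eqref{variance}.
\end{proof}

\section{The limit is a subsolution}\label{limit}
Apply Proposition \ref{approx} to a sequence $\d_j\to0$, and let $H_j$ be the resulting metrics. We pass to subsequences freely, and we may assume $\tau_j\to\tau$.

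The local matrices $H_j$ are uniformly bounded. Since $M\geq0$, the functions $s^\ast H_js$ and $\varphi_j:=\log\det H_j$ are subharmonic for $\g$. Hence $H_j\to H$ almost everywhere and weakly in $W^{1,2}_{\mathrm{loc}}$. By Lemma \ref{nondeg}, $\det H>0$ almost everywhere.

The endomorphisms $N(f_j)$ are bounded in $L^1$, so $N(f_j)-S_{\d_j}N(f_j)\to0$ as distributions. This difference is also bounded in $L^2$, so it tends to zero weakly in $L^2$. The passage to local orthonormal frames is a conjugation by unitary matrices which converge almost everywhere. Therefore
\begin{equation}\label{almost}
H_j^{-1/2}Q_jH_j^{-1/2}=\Theta_j^\natural+(\tau_j\Id-\cE_j)\g,
\end{equation}
where $\Theta_j^\natural$ is a positive solution for $\Omega$ that is bounded in $L^1$, and $\cE_j\to0$ weakly in $L^2$. The product of $\cE_j$ with any bounded sequence that converges almost everywhere still tends weakly to zero. By \eqref{basic} and \eqref{almost}, the limit $H$ is a semipositive singular metric once we take the psh representatives of the functions $s^\ast Hs$. Put $\varphi=\log\det H$ and $B^\ast=B\cap X^\ast$.

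Let $dV$ be the Euclidean volume form of $B$ and write $\Omega=w^2dV$. Fix a constant positive solution $\Xi$ for $dV$ and a constant matrix $Y$, and put $\Gamma=Y\Xi Y^\ast$.

\begin{prop}\label{closure}
As measures on $B^\ast$, we have
\[
\Tr\big(\Gamma\wedge(Q-\tau H\g)\big)\geq w\Tr(HYY^\ast)\,dV.
\]
\end{prop}

The difficulty is that $W_j$ need not converge to $W$, and the defect has no sign when it is paired with $\Gamma$. The defect arises on small sets where $H_j$ is smaller than $H$. We show that the total contribution of these sets to $Q$ is an average of terms $G\xi$ with $G\geq0$ and $\xi\geq0$.

\begin{proof}
{\it Step 1: measures that record the values of $H_j$.} Let $K$ be a compact set of positive semidefinite matrices containing all values of the $H_j$ and of $H$. The four sequences
\[
Q_j,\qquad W_j,\qquad dd^c\varphi_j,\qquad e^{\varphi_j}d\varphi_j\wedge d^c\varphi_j
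\]
are bounded in $L^1_{\mathrm{loc}}$. For the first and third this follows from \eqref{almost}. The other two are semipositive, and their traces are dominated by the Laplacians of the bounded subharmonic functions $\Tr H_j$ and $e^{\varphi_j}$. Push the four sequences forward by $z\mapsto(z,H_j(z))$, and let $\bq,\bw,\ba,\bb$ be their weak limits on $B\times K$. We denote points of $B\times K$ by $(z,\eta)$ and the projection to $B$ by $\pi$.

By the Hartogs lemma for the functions $s^\ast H_js$, these measures are supported in $\{\eta\leq H(z)\}$. The form $\bb$ is semipositive, and so is $\ba$ by \eqref{almost}. Where $\det\e\kern0pt$ is replaced by no cutoff, that is, on $\{\det\eta>0\}$, we have $\ba=\Tr(\eta^{-1}\bq)$.

For an integer $n\geq3$ put $g_j=e^{n\varphi_j}$ and $g=e^{n\varphi}$. The push-forwards of $dd^cg_j$ converge to
\[
\nu_n:=n(\det\eta)^n\ba+n^2(\det\eta)^{n-1}\bb\geq0,
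\]
and $\pi_\ast\nu_n=dd^cg$.

{\it Step 2: two identities.} Consider Green's formula
\[
g_j\,\p\bp H_j-H_j\,\p\bp g_j=\p(g_j\bp H_j)+\bp(H_j\p g_j).
\]
It holds for $g$ and $H$ as well, by Lemma \ref{calculus}. The right hand side passes to the limit, because $g_j$ and $H_j$ converge strongly in $L^2$ and weakly in $W^{1,2}$. Hence
\begin{equation}\label{green1}
g\,dd^cH=\pi_\ast\big((\det\eta)^n(\bq+\bw)\big)+\pi_\ast\big((H-\eta)\nu_n\big).
\end{equation}
Next let $\Psi(y)=(2/n-y)e^{ny}$. Then $\Psi(\log\det\eta)$ is a $C^2$ function of $\eta$, and $dd^c\Psi(\varphi_j)=g_j\,dd^c\varphi_j-\varphi_j\,dd^cg_j$. In the same way $dd^c\Psi(\varphi)=g\Tr\Theta-\varphi\,dd^cg$ on $B^\ast$. Since $\Psi(\varphi_j)\to\Psi(\varphi)$ in $L^1$, we obtain on $B^\ast$
\begin{equation}\label{green2}
g\Tr\Theta=\pi_\ast\big((\det\eta)^n\ba\big)+\pi_\ast(\sigma\nu_n),\qquad\sigma:=\varphi(z)-\log\det\eta\in[0,\infty].
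\end{equation}

From now on we restrict to a relatively compact Borel subset of $B$ on which $\det H$ is bounded below. Divide \eqref{green1} and \eqref{green2} by $g$ and put $\bm_n=\nu_n/g$. This gives
\begin{align}
dd^cH&=\pi_\ast\big(e^{-n\sigma}(\bq+\bw)\big)+\pi_\ast\big((H-\eta)\bm_n\big),\label{g1}\\
\Tr\Theta&=\pi_\ast(e^{-n\sigma}\ba)+\pi_\ast(\sigma\bm_n).\label{g2}
\end{align}

{\it Step 3: the limit $n\to\infty$.} On the support of our measures, $e^{-n\sigma}$ decreases to the indicator function of $\{\eta=H(z)\}$. Let $\bq_0,\bw_0,\ba_0$ be the push-forwards to $B$ of the restrictions of $\bq,\bw,\ba$ to this set. Then $\ba_0=\Tr(H^{-1}\bq_0)$. By \eqref{g1}, the measures $\pi_\ast((H-\eta)\bm_n)$ converge in total variation to a measure $\Sigma$, and
\begin{equation}\label{decomp}
dd^cH=\bq_0+\bw_0+\Sigma,\qquad\Tr(\Gamma\wedge\Sigma)\geq0.
\end{equation}
The inequality holds because $H-\eta\geq0$, $\bm_n\geq0$ and $\Gamma\geq0$.

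We claim that $\bw_0=W$. The eigenvalues of $H^{-1}\eta$ are $e^{-\sigma_i}$, with $\sigma_i\geq0$ and $\sum\sigma_i=\sigma$. So
\[
0\leq\sigma-\Tr\big(H^{-1}(H-\eta)\big)\leq\sigma^2/2.
\]
Moreover $\bm_{2n}\leq4e^{-n\sigma}\bm_n$, and \eqref{g2} gives
\[
\pi_\ast(\sigma^2\bm_{2n})\leq\frac4n\pi_\ast(\sigma\bm_n)\leq\frac4n\Tr\Theta\longrightarrow0.
\]
Hence the limit of \eqref{g2} is $\Tr\Theta=\ba_0+\Tr(H^{-1}\Sigma)$. Comparing with \eqref{decomp}, and using $\Tr\Theta=\Tr(H^{-1}(dd^cH-W))$, we find $\Tr(H^{-1}(\bw_0-W))=0$.

On the other hand, $g_j^{1/2}H_j^{-1/2}\p H_j$ converges weakly in $L^2$ to $g^{1/2}H^{-1/2}\p H$. By lower semicontinuity, $\pi_\ast(e^{-n\sigma}\bw)\geq W$, where both sides are viewed as Hermitian $2r\times2r$ matrices of measures. So $\bw_0-W$ is such a matrix, positive semidefinite and with zero trace. The claim follows, and $Q=\bq_0+\Sigma$.

Finally, apply Proposition \ref{mixed} to $\Theta_j^\natural$, $\Xi$ and $H_j^{1/2}Y$. Multiply by $g_j$, use \eqref{almost} and let $j\to\infty$. After division by $g$ we obtain
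\[
\Tr\big(\Gamma\wedge(\pi_\ast(e^{-n\sigma}\bq)-\tau H\g)\big)\geq w\Tr(HYY^\ast)\,dV.
\]
Let $n\to\infty$ and add $\Tr(\Gamma\wedge\Sigma)\geq0$.
\end{proof}

Taking absolutely continuous parts, with $(\Xi,Y)$ in a countable dense set, we see that $\Theta_\ac-\tau\g\Id$ is $\Omega$-positive almost everywhere. So is $\Theta_\ac$. We next transfer Lemma \ref{selfpair} to the Bedford--Taylor products. Put $\a=\frac1r\Tr\Theta$.

\begin{lem}\label{products}
As measures on $X^\ast$ we have $\a^2\geq\Omega$ and $\Tr\Theta^2\geq\Tr\Theta_\ac^2\geq r\Omega$. Moreover \eqref{defect2} holds, with $\Theta^2$ written in an $H$-orthonormal frame.
\end{lem}
\begin{proof}
Put $P=(\det H)H$ and $A=(\det H)Q$. The entries of $P$ are linear combinations of bounded psh functions, and $A$ is an expression in $H$ with polynomial coefficients. Proposition \ref{closure} gives $\Tr(\Gamma\wedge A)\geq w\Tr(PYY^\ast)\,dV$ on all of $B$, since neither side charges $B\setminus B^\ast$. This inequality can be mollified, as $\Gamma$ and $Y$ are constant. It follows that
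\[
\Theta_\rho:=(P^\rho)^{-1/2}A^\rho(P^\rho)^{-1/2}
\]
is $w_\rho^2dV$-positive, where $w_\rho(z)$ is the infimum of $w$ on the ball of radius $\rho$ about $z$. So Lemma \ref{selfpair} applies to $\Theta_\rho$.

Let $\Phi(z,\eta)\geq0$ be continuous, with compact support in the product of $B$ and the positive definite cone. The product of two entries of $A^\rho$ is the average, over $|y|,|y'|\leq\rho$, of the corresponding products of entries of $A(\cdot-y)$ and $A(\cdot-y')$. This is clear for smooth $H$, and follows in general from Lemma \ref{calculus}. Apply that lemma to the translates of $H$ together with $P^\rho$. We find that $\Phi(z,P^\rho)$ times the product of any two entries of $\Theta_\rho$ converges weakly to $\Phi(z,P)$ times the corresponding product for $H^{-1/2}QH^{-1/2}$.

Thus the inequalities $\a^2\geq\Omega$ and \eqref{defect2} pass to the limit. Also $\Tr\Theta_\rho^2\geq0$ converges almost everywhere to $\Tr\Theta_\ac^2$, so Fatou's lemma gives $\Tr\Theta^2\geq\Tr\Theta_\ac^2$. The last inequality is \eqref{defect} for $\Theta_\ac$.
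\end{proof}

\section{The mass inequality}\label{massSec}
For line bundles, the non-pluripolar mass of a singular metric is at most the topological one \cite{BEGZ10}. The form $\Tr\Theta^2$ has no sign for general Griffiths positive metrics, so the corresponding statement needs a separate proof. This is where the positivity of $h_0$ and the smallness of $\Delta(E)$ are used.

\begin{prop}\label{mass}
The metric $H$ of Section \ref{limit} satisfies
\[
\int_{X^\ast}\Tr\Theta^2+\frac{\theta r}{2}\bigg(a^2-\int_{X^\ast}\a^2\bigg)\leq rv^2.
\]
\end{prop}
\begin{proof}
Let $H_0$ be the dual of $h_0$, and put $\Theta_0=\Theta(H_0)\geq\theta\a_0\Id$. Write $H=H_0(e^u\cdot,\cdot)$, and scale $H$ so that $u\leq-\Id$. The function $\phi=\frac1r\Tr u$ is $\a_0$-psh. In this proof $\a$ denotes the current $\a_0+dd^c\phi$ on all of $X$.

{\it Step 1: a Bott--Chern form.} Suppose for the moment that $H$ is smooth, with $u\leq0$ and $\Theta\geq0$. Let $\Theta_s$ correspond to $H_0(e^{su}\cdot,\cdot)$, and put
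\[
R_s=\frac{\i}{2\pi}\Tr\big(e^{-su}(\p_{H_0}u)e^{su}\wedge\bp u\big),\qquad R=2\int_0^1(1-s)R_s\,ds.
\]
In an eigenframe of $u$, the form $R_s$ is a sum of semipositive terms, and the diagonal ones give $R_s\geq r\,d\phi\wedge d^c\phi$. From $\Theta_s-\Theta_0=-\frac{\i}{2\pi}\bp(e^{-su}\p_{H_0}e^{su})$ we get the standard formulas
\begin{equation}\label{BC}
\frac{d}{ds}\Tr\Theta_s^2=2\,dd^c\Tr(u\Theta_s),\qquad\Tr\big(u(\Theta_s-\Theta_0)\big)=\frac s2\,dd^c|u|^2-\int_0^sR_{s'}\,ds'.
\end{equation}
Define
\[
T=R-2\Tr(u\Theta_0)-\frac{\theta r}{2}\big(d\phi\wedge d^c\phi-2\phi\a_0\big),\qquad\Lambda=\Tr\Theta^2-\frac{\theta r}{2}\a^2,
\]
and let $\Lambda_0$ be the form $\Lambda$ of $H_0$. Integrating \eqref{BC} in $s$ gives
\begin{equation}\label{ddT}
\Lambda-\Lambda_0=-dd^cT.
\end{equation}
Furthermore
\begin{equation}\label{Tbounds}
\theta r(-\phi)\a_0\leq T\leq dd^c|u|^2+2r^2(-\phi)\a.
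\end{equation}
The lower bound follows from $R\geq r\,d\phi\wedge d^c\phi$ and $\Theta_0\geq\theta\a_0\Id$. For the upper bound, use $R\leq2\int_0^1R_s\,ds$, the second formula of \eqref{BC} at $s=1$, and $\Tr(-u\Theta)\leq\Tr(-u)\Tr\Theta$.

{\it Step 2: a cutoff function.} We return to the singular metric, and put $b=4r/\theta$. By Lemma \ref{products}, \eqref{compat} and condition (b),
\[
\int_{X^\ast}\a^2\geq a^2-\frac{\Delta(E)}{r^2}>(1-b^{-2})a^2.
\]
A lemma of Darvas--Di Nezza--Lu \cite[Lemma 4.3]{DDL21} says that under this mass bound some $\a_0$-psh function lies below $b\phi$. Dividing it by $b$, we obtain $\psi\leq\phi$ with $dd^c\psi\geq-\a_0/b$.

Let $\kappa(y)=\max(1+y,0)^4$, and let $k$ be $\kappa$ or $\kappa'$. Both are convex, non-decreasing and of class $C^2$. For $t>0$ the current
\[
D_k:=dd^c\big(k(\psi/t)\big)+\frac{k'(\psi/t)}{bt}\a_0
\]
is positive and is carried by $\{\psi>-t\}$. On this set we have $-\phi\leq t$, and hence $|u|^2\leq r^2t(-\phi)$.

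We shall use \eqref{ddT}, \eqref{Tbounds} and Stokes' formula for the singular metric $H$, always against $k(\psi/t)$ or its derivatives. To justify this, take a partition of unity subordinate to coordinate balls, and replace $H$ by $H^\rho$ in each ball. For small $\rho$ we have $H\leq H^\rho\leq H_0$, so Step 1 applies, and $\det H^\rho$ is uniformly bounded below on $\{\psi\geq-t\}$. Therefore each term is an expression in $H^\rho$ and $\max(\psi,-t)$, and Lemma \ref{calculus} lets $\rho\to0$. The terms containing derivatives of the partition of unity cancel in the sum.

{\it Step 3: the limit $t\to\infty$.} Put $\ell=\int_{\{\psi=-\infty\}}\a\wedge\a_0\geq0$. Since $\phi\in L^1$ and $\int_Xdd^c\phi\wedge\a_0=0$, dominated convergence gives
\begin{equation}\label{flux}
\int(-\phi)D_k\wedge\a_0=\int_X\big(k(0)-k(\psi/t)\big)\,dd^c\phi\wedge\a_0+O(t^{-1})\longrightarrow k(0)\ell.
\end{equation}
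By \eqref{ddT} and \eqref{Tbounds},
\begin{align*}
\int\kappa(\psi/t)(\Lambda-\Lambda_0)&=-\int D_\kappa\wedge T+\frac1{bt}\int\kappa'(\psi/t)\,\a_0\wedge T\\
&\leq-\theta r\int(-\phi)D_\kappa\wedge\a_0+\frac1{bt}\int|u|^2D_{\kappa'}\wedge\a_0+\frac{2r^2}{b}\int\kappa'(\psi/t)\frac{-\phi}{t}\,\a\wedge\a_0.
\end{align*}
The last integrand is bounded and tends to zero at every point, so the last term tends to zero. The middle term is at most $\frac{r^2}{b}\int(-\phi)D_{\kappa'}\wedge\a_0$. Since $\kappa(0)=1$ and $\kappa'(0)=4$, \eqref{flux} yields
\[
\limsup_{t\to\infty}\int\kappa(\psi/t)(\Lambda-\Lambda_0)\leq\Big(-\theta r+\frac{4r^2}{b}\Big)\ell=0.
\]
The functions $\kappa(\psi/t)$ increase to $1$ outside a pluripolar set. The measures $\Tr\Theta^2$ and $\a^2$ on $X^\ast$ are positive and do not charge this set, and $\a^2$ is finite. Finally $\int_X\Lambda_0=rv^2-\frac{\theta r}{2}a^2$. Monotone convergence completes the proof.
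\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
We have $\int_{X^\ast}\a^2\leq a^2$, and $\Tr\Theta^2\geq\Tr\Theta_\ac^2\geq r\Omega$ by Lemma \ref{products}. Proposition \ref{mass} therefore forces
\[
\Tr\Theta^2=\Tr\Theta_\ac^2=r\Omega,\qquad\int_{X^\ast}\a^2=a^2.
\]
Letting $\e\to0$ in \eqref{defect2}, we get $\Theta^2=\Omega\Id$ as measures on $X^\ast$. By \eqref{defect}, $\Theta_\ac$ satisfies $M=N$ almost everywhere. So the dual $h$ of $H$ is a weak solution.

The metric $h^{-1}=H$ is bounded. Since $\phi$ has full mass, its Lelong numbers vanish \cite{GZ07}, and $e^{-p\phi}$ is integrable for all $p$ by Skoda's theorem. As $h\leq e^{-r\phi}h_0$, we conclude that $h\in L^p$ for all $p<\infty$.
\end{proof}

\begin{rk}
The proof also gives a statement about smooth metrics. Almost everywhere, $\Theta_\ac-\tau\g\Id$ is $\Omega$-positive and $\Theta_\ac$ satisfies $M=N$. Then $N-\tau\Id\geq0$ and $|N-\tau\Id|\geq|N|$ by Lemma \ref{selfpair}, so $\tau=0$. By Proposition \ref{approx}, the smooth metrics $H_j$ satisfy $\|M-N\|\to0$. In other words, they solve \eqref{sqrt} up to an error that tends to zero in $L^2$.
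\end{rk}

\section{Examples}\label{examples}
\subsection{Projective surfaces}
\begin{proof}[Proof of Theorem \ref{KH}]
Put $x=c_1(A)$ and $a=tx+y$ with $y\in\mathfrak B$. By \eqref{compat},
\[
v=\Big(t^2x^2+2t\,x\cdot y+y^2-\frac{\Delta(E)}{r^2}\Big)^{1/2}=\mu_x(E)+O(t^{-1}),
\]
where the error depends only on the fixed data. If a sheaf of rank at most $r$ has slope different from $\mu_x(E)$, then the difference is at least $\e_0=(r^2\sqrt{x^2})^{-1}$. Choose $t_0$ so large that $|v-\mu_x(E)|<\e_0$. Then Theorem \ref{main} (1) shows that a weak solution implies semistability, and stability implies condition (a).

It remains to check (b) for stable $E$. The Bogomolov inequality gives $\Delta(E)\geq0$. The stable bundles with the given invariants form a bounded family \cite[Theorem 3.3.7]{HL10}. So there is an integer $l$ such that $E\otimes A^l$ is globally generated for all of them, and hence has a Griffiths semipositive metric. Let $F^\circ$ be the traceless part of its curvature, and let $\xi\geq0$ be $1/r$ times the trace. Then $F^\circ\geq-\xi\Id$ and $[\xi]=c_1/r+lx$.

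For large $t_0$, the class $a/2-[\xi]$ contains a K\"ahler form $\xi'$, and $64\Delta(E)<a^2$. After a conformal change we obtain a metric $h_0$ on $E$ with $\a_0=2(\xi+\xi')$. It satisfies $\Theta_{h_0}=\a_0\Id+F^\circ\geq\frac12\a_0\Id$. Thus (b) holds with $\theta=1/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corJ}]
Let $\chi$ be the curvature of a metric on $L$, and let $c_k$ be the constant in \eqref{J} for $E\otimes L^k$. The $J$-equation on $E\otimes L^k$ is \eqref{MA} on $E$, with $\b=\omega/2c_k-k\chi$ and $\Omega=\omega^2/4c_k^2$. We have
\[
\frac1{2c_k}=\frac{\ch_2(E\otimes L^k)}{[\omega]\cdot\ch_1(E\otimes L^k)}=\frac{k\,c_1(L)^2}{2[\omega]\cdot c_1(L)}+O(1),\qquad a=\frac{k\,x}{2[\omega]\cdot c_1(L)}+O(1).
\]
The errors depend only on cohomological data, so Theorem \ref{KH} applies.
\end{proof}

\subsection{The projective plane}
\begin{exam}\label{plane}
Let $E$ be a Mumford stable bundle on $\C\P^2$ of rank $r\geq2$ and degree $d$, and suppose that $E(l)$ is globally generated. Put $m=k+d/r$ and $D=\Delta(E)/r^2$. For the $J$-equation on $E(k)$, identifying classes with their degrees, we find
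\[
v=[\b]=\frac m2-\frac{D}{2m},\qquad a=\frac m2+\frac{D}{2m},\qquad \mu_x(E(k))-v=\frac Dm.
\]
The proof of Theorem \ref{KH} shows that there is a weak solution, for every K\"ahler form $\omega$ on $\C\P^2$, as soon as
\[
k+\frac dr>\max\bigg\{\Delta(E),\ 16\sqrt{\Delta(E)},\ 4\Big(l+\frac dr\Big)\bigg\}.
\]
\end{exam}

\section{The deformed Hermitian--Yang--Mills equation}\label{dHYMsec}
Let $\vartheta$ be the argument of $\int_X\Tr(\omega\Id_E+\i F_h)^2$. If $[\omega]\cdot c_1(E)=0$ and this integral is non-zero, then \eqref{dHYM} is the Hermitian--Einstein equation. Passing to the dual bundle if necessary, we therefore assume $[\omega]\cdot c_1(E)>0$, so that $\vartheta\in(0,\pi)$. Then \eqref{dHYM} is \eqref{MA} with
\[
\b=-(\cot\vartheta)\,\omega,\qquad\Omega=\frac{\omega^2}{\sin^2\vartheta}.
\]
Theorem \ref{main} thus applies to the dHYM equation on any compact K\"ahler surface. On projective surfaces we obtain the following.

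\begin{cor}\label{cordHYM}
Let $[\omega]$ be a rational K\"ahler class, and fix $r,c_1,c_2$ with $[\omega]\cdot c_1>0$. There is a number $k_0$ such that the following holds for every real $k\geq k_0$, every bundle $E$ with these invariants and every K\"ahler form $\omega$ in the class. If $E$ is Mumford stable with respect to $[\omega]$, then the dHYM equation for $k\omega$ has a weak solution. If it has a weak solution, then $E$ is Mumford semistable.
\end{cor}
\begin{proof}
For the form $k\omega$ we have $a=c_1/r+t[\omega]$, where
\[
t=k\cot\vartheta=\frac{rk^2[\omega]^2-2\ch_2(E)}{2[\omega]\cdot c_1}.
\]
This tends to infinity with $k$, so Theorem \ref{KH} applies.
\end{proof}

\begin{rk}
Collins--Zhang \cite{CZ26} argue that \eqref{dHYM} should be supplemented by the inequality $\Re\big(e^{-\i\vartheta}(\omega\Id_E+\i F_h)^2\big)>0$. Weak solutions satisfy it almost everywhere. Indeed, by the equation this form equals $2\omega\wedge F_h/\sin\vartheta$. The relation $M=N$, taken with $\g=\omega$, gives
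\[
\omega\wedge F_h\geq\frac{1-\cos\vartheta}{\sin\vartheta}\,\omega^2\Id_E>0.
\]
\end{rk}

\end{document}
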